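\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{url}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Short products in finite monoids of rational matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest diameter of a finite regular monoid of
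rational $n\times n$ matrices is $2^{\Theta(n)}$. The previous upper
bound was $2^{O(n^2\log n)}$. We also prove that the diameter of any
finite monoid of such matrices exceeds that of its semisimplification
by a factor of at most $2^{O(n)}$. Hence the singly exponential bound
holds whenever the semisimplification is regular, and in particular
for triangularizable monoids.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives singly exponential bounds on the length of products
in finite monoids of rational matrices. Let $S\subseteq\Mat(n,\Q)$ be
a finite monoid generated by $X$. The \emph{length} $\ell(s)$ of
$s\in S$ is the least number of factors needed to write $s$ as a
product of elements of $X$, and the \emph{diameter} $\diam(S,X)$ is the
largest length. Although $|S|$ is not bounded in terms of $n$, the
diameter is. The problem is to find its order of growth.

Mandel and Simon \cite{MS} and Jacob \cite{Jacob} obtained effective
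but non-elementary bounds on $|S|$ in terms of $n$ and $|X|$. For
matrices over the non-negative integers, Weber and Seidl \cite{WS}
bounded the diameter by $O(n!)$, and showed that it can be at least
$2^{n-2}$. For transformation monoids the maximum is $2^{n+o(n)}$
\cite{Pan}. Over $\Q$, Bumpus, Haase, Kiefer, Stoienescu, and Tanner
\cite{BHKST} proved the bound $2^{O(n^2\log n)}$. This was recast in
\cite{AGLSW}, where it is used to decide finiteness in polynomial
space. These arguments descend through the ranks $n,n-1,\ldots,0$. At
each rank the length is multiplied by an exponential factor, and by
the order of a subgroup of $S$, which may be as large as $2^nn!$.

We close the gap, up to the base of the exponential, for regular
monoids. Recall that $s\in S$ is \emph{regular} if $s\in sSs$, and that
$S$ is regular if all its elements are. Groups, inverse monoids, and
full transformation monoids are examples. We show that
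$\diam(S,X)\leq C^n$ for every regular $S$, where $C$ is an absolute
constant. In fact it suffices that the \emph{semisimplification} of
$S$, the monoid induced on the direct sum of the composition factors
of $\Q^n$, be regular (Corollary~\ref{MainCorollary}).

The main obstacle is that $C^n$ is far smaller than the order of a
subgroup of $S$, so that we cannot reach its elements by the
pigeonhole principle. We prove instead that a finite subgroup of
$\GL(n,\Q)$ is distinguished from each of its proper subgroups by its
fixed vectors in one module of dimension $2^{O(n)}$. This yields short
generators for the subgroups of $S$, with no recursion on the rank. The
proof depends on the classification of finite simple groups.

We do not prove a singly exponential bound for all finite monoids. For
these we obtain two results. The problem reduces to completely
reducible monoids (Theorem~\ref{Reduction}). Furthermore, each rank at
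which the semisimplification has non-regular elements costs one
binomial coefficient (Theorem~\ref{Main}), so the diameter is always
$2^{O(n^2)}$.

Sections~\ref{PermSection} and \ref{MatrixSection} contain the group
theory, for permutation groups and rational matrix groups
respectively. The diameter bounds are proved in
Section~\ref{MonoidSection}. The last section gives examples.

\section{Fixed vectors of permutation groups}\label{PermSection}

Groups and monoids act on the right. Let $R$ be a module for a finite
group $G$ over a field, and let $R^G$ be its space of fixed vectors. We
say that $R$ \emph{determines} $G$ if $R^G\neq 0$ and $R^H\neq R^G$ for
every proper subgroup $H$ of $G$. If a submodule of $R$ determines $G$
then so does $R$.

\begin{lemma}\label{Induce}
If $K\leq G$ and $R$ determines $K$, then $\Ind_K^G R$ determines $G$.
\end{lemma}
\begin{proof}
The induced module is the direct sum of the subspaces $Rt$, one for
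each coset $Kt$. For $H\leq G$ and $\tau\in R^{H\cap K}$, put
$\tau_H=\sum\tau t$, where $t$ runs over a right transversal of $H\cap K$
in $H$. This vector is fixed by $H$, and its component in $R$ is $\tau$.
Taking $H=G$ gives a non-zero vector fixed by $G$.

Let $H$ be proper. If $H\cap K\neq K$, choose $\tau$ not fixed by $K$;
then $\tau_H$ is not fixed by $K$. If $K\leq H$, choose
$0\neq\tau\in R^K$; then $\tau_H$ has component zero in $Rt$ for
$t\notin H$, and so is not fixed by $G$.
\end{proof}

Let $W$ be a $\Z/2$-graded $\Q$-space with a basis of $33$ even and $33$
odd vectors, which we call \emph{colours}. For a finite set $\Delta$,
let $T(\Delta)=W^{\otimes\Delta}$. Here and below, tensor factors are
permuted according to the sign rule: interchanging two odd vectors
introduces a factor $-1$. Concretely, fix an order on $\Delta$. Then
$T(\Delta)$ has a basis $\{e_\chi\}$ indexed by the colourings $\chi$ of
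$\Delta$, and $e_\chi g=\pm e_{\chi g}$ for $g\in\Sym(\Delta)$. The sign
is that of the bijection induced by $g$ between the two ordered sets
of points with odd colours. The parity of $e_\chi$ is that of the
number of such points.

We write $\Q[\Omega]$ for the permutation module on $\Omega$, graded so
that all vectors are even. Embeddings of graded modules are required
to preserve parity.

\begin{lemma}\label{Block}
Let $P\leq\Sym(B)$ be primitive, where $|B|=m\geq2$.
\begin{itemize}
\item[{\rm (i)}] If $m\leq32$ or $P\not\geq\Alt(B)$, then
$W\otimes\Q[P]$ embeds in $T(B)$ as a $P$-module. Here $P$ acts
trivially on $W$.
\item[{\rm (ii)}] If $m>32$, then $T(O)\otimes(\Q\oplus\Q[B])$ embeds in
$T(B)$ as a $\Sym(B)$-module, where $O$ is the set of two cosets of
$\Alt(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A primitive group of degree greater than $32$ that does not
contain the alternating group has a regular orbit on subsets
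\cite{Seress}. So in either case there is a partition of $B$ into $t$
parts, $2\leq t\leq32$, one of them a singleton, such that only the
identity of $P$ preserves every part. Give the parts distinct colours.
The orbit of the resulting basis vector spans a regular module. Using
only even colours we get at least $\binom{33}{t}\geq33$ independent
even copies of this module. Giving the singleton an odd colour and the
other parts even colours, we get at least $33$ odd copies.

(ii) Each graded component of $T(O)$ has dimension $2\cdot33^2$, and is
a sum of trivial and sign modules. Also $\Q$ embeds in $\Q[B]$. Thus it
suffices to find $4\cdot33^2$ copies of each of $\Q[B]$ and
$\Q[B]\otimes\sgn$ in each graded component of $T(B)$.

Consider the colourings that use exactly three colours, all even; and
those that give one point an odd colour and use exactly three even
colours elsewhere. The two families have opposite parities. Each has
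at least $\binom{33}{3}>4\cdot33^2$ orbits. Each orbit spans the
permutation module on the cosets of a proper Young subgroup, which
contains $\Q[B]$ by Young's rule. Interchanging `even' and `odd' gives
two more families of opposite parities, whose orbits span the same
modules tensored with $\sgn$.
\end{proof}

\begin{theorem}\label{PermTheorem}
The module $T(\Delta)$ determines every subgroup $G$ of $\Sym(\Delta)$.
\end{theorem}
\begin{proof}
A constant colouring with an even colour gives a non-zero fixed
vector. We use induction on $|\Delta|$, and may assume that $G\neq1$.
Choose an orbit $\Delta_1$ of length greater than $1$, and put
$\Delta_0=\Delta\setminus\Delta_1$. Choose a minimal block
$B\subseteq\Delta_1$ of size $m\geq2$, possibly $\Delta_1$ itself. Its
stabilizer induces a primitive group $P$ on $B$. We identify $\Delta_1$
with $B\times I$ so that $G$ acts through $P\wr\Sym(I)$, and write
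$B_i=B\times\{i\}$. Then
\[
T(\Delta)\cong T(\Delta_0)\otimes T(B)^{\otimes I}.
\]

Suppose first that Lemma~\ref{Block}~(i) applies. Put
$\Delta'=\Delta_0\sqcup I$. Then $T(\Delta')\otimes\Q[P^I]$ embeds in
$T(\Delta)$. The base group of the wreath product acts regularly on
$P^I$, so the stabilizer $K$ in $G$ of a point of $P^I$ is faithful on
$\Delta'$. By induction $T(\Delta')$ determines $K$. Since $T(\Delta)$
contains $\Ind_K^GT(\Delta')$, we are done by Lemma~\ref{Induce}.

Now suppose that $m>32$ and $P\geq\Alt(B)$. Put
$\Delta'=\Delta_0\sqcup(O\times I)$, and let $\Omega$ be the set of
subsets of $\Delta_1$ that meet each $B_i$ at most once. By
Lemma~\ref{Block}~(ii), $T(\Delta')\otimes\Q[\Omega]$ embeds in
$T(\Delta)$. Hence so do $T(\Delta')$ and $\Q[\Omega]$.

Assume that a proper subgroup $H$ has the same fixed vectors as $G$ in
$T(\Delta)$. Let $D\leq\prod_i\Alt(B_i)$ be the kernel of $G$ on
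$\Delta'$. By induction $HD=G$. Therefore $H$ is transitive on $I$, and
$H\cap D\neq D$. The groups $H$ and $G$ have the same orbits on
colourings with even colours, and hence on $6$-tuples of distinct
points. So the stabilizer $H_i$ of $B_i$ in $H$ is $6$-transitive on
$B_i$, and thus induces a group containing $\Alt(B_i)$
\cite[Chapter 4]{Cameron}. Since $D$ and $H\cap D$ are normalized by
$H$, each is trivial or projects onto every $\Alt(B_i)$. In particular
$D$ projects onto every $\Alt(B_i)$.

Suppose that $H\cap D=1$, and let $\alpha\in B_i$. The group $H_i$ is
faithful on $\Delta'$ and properly contains $H_\alpha$. By induction
there are $\tau\in T(\Delta')^{H_\alpha}$ and $h\in H_i$ such that
$\tau h\neq\tau$. The vector $\sum_t\tau t\otimes\{\alpha t\}$, summed
over a right transversal of $H_\alpha$ in $H$, is fixed by $H$. Its
components at $\{\alpha\}$ and $\{\alpha h\}$ differ. But $D$ acts
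trivially on $T(\Delta')$ and transitively on $B_i$, so this vector is
not fixed by $D$: a contradiction.

Thus $H\cap D$ and $D$ are subdirect products of the simple groups
$\Alt(B_i)$. By Scott's lemma \cite[p.~328]{Scott}, each is a direct
product of full diagonal subgroups, indexed by the parts of a
partition of $I$. The partition for $H\cap D$ has fewer parts. So there
are $i\neq j$ such that $D$ induces $\Alt(B_i)\times\Alt(B_j)$, whereas
$H\cap D$ induces a diagonal subgroup of it. Then $D$ is transitive on
the pairs $\{\alpha,\beta\}$ with $\alpha\in B_i$ and $\beta\in B_j$,
while $H\cap D$ has two orbits on them, of lengths $m$ and $m(m-1)$. An
element of $H$ taking one such pair to another preserves $B_i\cup B_j$
and normalizes $H\cap D$, so preserves both orbits. Hence $H$ has more
orbits than $G$ on $\Omega$, again a contradiction.
\end{proof}

\begin{remark}
Groups with the same orbits on colourings are studied in \cite{HMPW}
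and the works cited there. Such orbits alone would not suffice above:
$\Alt(m)$ and $\Sym(m)$ have the same orbits on colourings with fewer
than $m$ colours.
\end{remark}

\section{Fixed vectors of rational matrix groups}\label{MatrixSection}

We now carry Theorem~\ref{PermTheorem} over to finite subgroups of
$\GL(r,\Q)$, by reduction modulo $3$. Lattices have full rank, and all
implied constants are absolute. Sections~\ref{Prelim}--\ref{General}
prove the following.

\begin{theorem}\label{Structure}
There is a positive integer $b$ with the following property. For every
finite $G\leq\GL(r,\Q)$ there are a $G$-invariant lattice $L$, a vector
$x\in M=(L/3L)^b$, and a linearly independent subset $\Delta$ of $M$,
such that the stabilizer $G_x$ permutes $\Delta$ faithfully.
\end{theorem}

\subsection{Preliminaries: reduction modulo 3}\label{Prelim}

Put $\nu(g)=\rk(g-1)$. This function is invariant under conjugation
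and inversion, and $\nu(gh)\leq\nu(g)+\nu(h)$.

\begin{lemma}\label{Minkowski}
Let $K$ be a finite group of automorphisms of a lattice $L$.
\begin{itemize}
\item[{\rm (i)}] If $g\in K$ then $g-1$ has rank at least $\nu(g)/2$ on
$L/3L$.
\item[{\rm (ii)}] If $\sum_{1\neq g\in K}3^{-\nu(g)/2}<1$, then some
vector of $L/3L$ has trivial stabilizer in $K$.
\end{itemize}
\end{lemma}
\begin{proof}
The quotient $L'$ of $L$ by the subgroup of vectors fixed by $g$ is free
of rank $\nu(g)$. The characteristic polynomial of $g$ on $L'$ is a
product of cyclotomic polynomials $\Phi_k$ with $k>1$, and the cokernel
of $g-1$ on $L'$ has order $\prod\Phi_k(1)$. If $3$ divides $\Phi_k(1)$
then $\Phi_k(1)=3$ and $\deg\Phi_k\geq2$. So the cokernel of $g-1$ on
$L'/3L'$ has dimension at most $\nu(g)/2$. This gives (i), and (ii)
follows by counting fixed vectors.
\end{proof}

Part (i) includes Minkowski's theorem that $K$ is faithful on $L/3L$.
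Consequently a torsion element of $\GL(r,\Q)$ has order at most $3^r$,
because its reduction generates an $\F_3$-algebra of dimension at most
$r$.

\subsection{Primitive groups}\label{Primitive}

Let $\Gamma\leq\GL(U)$ be finite, irreducible, and primitive over $\Q$,
where $\dim U=d$. For bounded $d$, Theorem~\ref{Structure} holds with
$\Delta$ empty: let the components of $x$ span $L/3L$. So we assume that
$d$ is sufficiently large.

By Clifford's theorem, $U$ is homogeneous for every normal subgroup of
$\Gamma$. If $g\neq1$ then its normal closure fixes no non-zero vector,
and is generated by at most $\log_2|\Gamma|$ conjugates of $g$. Hence
\[
\tag{$\dagger$}\nu(g)\geq d/\log_2|\Gamma|.
\]
Let $Y$ be the product of those components of $\Gamma$ that are
isomorphic to $\Alt(m)$ for some $m\geq d^{2/5}$. The next lemma is an
instance of the standard analysis of a primitive linear group through
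its generalized Fitting subgroup $F^*(\Gamma)$.

\begin{lemma}\label{Index}
The product of the numbers $m-1$ over the factors $\Alt(m)$ of $Y$ is at
most $d$, so that $Y$ has at most two factors. No factor fixes a
non-zero vector. Moreover $\log|\Gamma:Y|=O(d^{2/5}\log^4d)$.
\end{lemma}
\begin{proof}
An abelian normal subgroup of $\Gamma$ spans a field of degree at most
$d$, so is cyclic of order at most $2d^2$. Let $F$ be the Fitting
subgroup. By a theorem of P.~Hall \cite[Theorem 5.4.9]{Gorenstein}, its
Sylow $p$-subgroup is a central product of an extraspecial or trivial
group with a group that has a cyclic subgroup of index at most $2$. A
cyclic $p$-subgroup of $\GL(d,\Q)$ has order at most $2d$, and an
extraspecial one has order at most $pd^2$. So this Sylow subgroup has
order at most $8d^4$. Each prime dividing $|F|$ divides $|Z(F)|$, so
there are $O(\log d)$ such primes. Thus $\log|F|=O(\log^2d)$.

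Let $K_1,\ldots,K_k$ be the components of $\Gamma$. The irreducible
constituents of $U\otimes\C$ for $K_1\cdots K_k$ are Galois conjugate,
hence faithful. Each is a tensor product of faithful irreducible
modules for the $K_i$, of degrees $d_i\geq2$, where $\prod d_i\leq d$.
So $k\leq\log_2d$, and no component fixes a non-zero vector.

If $K_i/Z(K_i)$ is not alternating, then the logarithm of its order is
$O(\log^2d)$, by the classification and the lower bounds for projective
degrees in \cite{LandazuriSeitz}. For large $m$, a faithful module for
$\Alt(m)$ has degree at least $m-1$, and one for its double cover has
degree at least $2^{\lfloor(m-2)/2\rfloor}$ \cite{Schur}. This proves
the assertions about the factors of $Y$. It also shows that
$\log|K_i/Z(K_i)|=O(d^{2/5}\log d)$ for every component outside $Y$.

Let $R$ be the product of $F$ and the components outside $Y$. Then $R$ is
normal, $F^*(\Gamma)=Y\times R$, and $\log|R|=O(d^{2/5}\log^2d)$.
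Quasisimple groups are $2$-generated, so $R$ has $O(\log^2d)$
generators, and $\log|\mathrm{Aut}(R)|=O(d^{2/5}\log^4d)$. Finally,
$\Gamma/Z(F^*(\Gamma))$ embeds in
$\mathrm{Aut}(Y)\times\mathrm{Aut}(R)$, where $Z(F^*(\Gamma))\leq F$ and
$|\mathrm{Out}(Y)|\leq8$.
\end{proof}

\begin{proposition}
Theorem~\ref{Structure} holds for $\Gamma$, with $b=4$.
\end{proposition}
\begin{proof}
Suppose first that $m\leq3\sqrt d$ for every factor $\Alt(m)$ of $Y$. Put
$\mu=\sqrt d/\log d$. By Lemma~\ref{Index},
$\log|\Gamma|=O(\sqrt d\log d)$. So $\nu(g)=\Omega(\mu)$ for all $g\neq1$,
by ($\dagger$).

We need a better bound on $Y$. Let $1\neq y\in Y$, and choose a factor
$A$ of $Y$ in which the component $y_1$ of $y$ has the larger conjugacy
class. Thus $|y^Y|\leq|y_1^A|^2$. Each element of the normal subset
$\Sigma=y_1^A(y_1^{-1})^A$ of $A$ is the product of a conjugate of $y$ and
a conjugate of $y^{-1}$. By \cite[Theorem 1.1]{LiebeckShalev}, a
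non-trivial normal subset $\Sigma$ of a finite non-abelian simple group
$A$ satisfies $\Sigma^k=A$ for some $k=O(\log|A|/\log|\Sigma|)$. Since $A$
is $2$-generated and fixes no non-zero vector, $d\leq4k\nu(y)$. Also
$|\Sigma|\geq|y_1^A|$. Hence $3^{-\nu(y)/2}\leq|y^Y|^{-c\mu}$ for an
absolute constant $c>0$. The number of conjugacy classes of $\Alt(m)$
is $\exp(O(\sqrt m))$. Summing over classes gives
\[
\sum_{1\neq y\in Y}3^{-\nu(y)/2}\leq\exp(O(d^{1/4}))\,2^{1-c\mu}<1.
\]
Let $L$ be any $\Gamma$-invariant lattice. By
Lemma~\ref{Minkowski}~(ii), some $x_1\in L/3L$ has a stabilizer $K$ in
$\Gamma$ with $K\cap Y=1$. Then $\log|K|=o(\mu)$ by Lemma~\ref{Index}, so
Lemma~\ref{Minkowski}~(ii) gives a vector $x_2$ with trivial stabilizer
in $K$. Take $x=(x_1,x_2,0,0)$ and $\Delta=\emptyset$.

Now suppose that $Y$ has a factor $A=\Alt(m)$ with $m>3\sqrt d$. There is
only one such factor, so $A$ is normal in $\Gamma$. Each irreducible
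constituent of $U\otimes\C$ for $A$ lies under an irreducible character
of $\Sym(m)$ of degree at most $2d<m(m-3)/2$. For $m\geq9$, such a
character is, up to sign, trivial or that of the zero-sum subspace
$U_0$ of $\Q^m$ \cite{Rasala}. Therefore $U=U_0\otimes U_1$, where $A$ acts
trivially on $U_1$ and $t=\dim U_1\leq m-2$.

Each $g\in\Gamma$ induces on $A$ conjugation by a unique $\pi\in\Sym(m)$.
As $U_0$ is absolutely irreducible, $g=\pi\otimes\gamma$ for a unique
$\gamma\in\GL(U_1)$. These $\gamma$ form a finite group, which preserves a
lattice $L_1$. Put $L=(U_0\cap\Z^m)\otimes L_1$. Then $L/3L$ is the space
of zero-sum sequences in $(L_1/3L_1)^m$. Let $u_1,\ldots,u_t$ be a basis
of $L_1/3L_1$, let $e_1,\ldots,e_m$ be the standard basis of $\Z^m$, and
define $x=(x_1,x_2,x_3,x_4)$ by
\begin{align*}
x_1&=(e_1-e_m)\otimes u_1,&
x_3&=\textstyle\sum_{j=1}^t(e_j-e_m)\otimes u_j,\\
x_2&=(e_2-e_m)\otimes u_1,&
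x_4&=\textstyle\sum_{j=1}^t(e_{j+1}-e_m)\otimes u_j.
\end{align*}
Suppose that $\pi\otimes\gamma$ fixes $x$. From the supports of $x_1$ and
$x_2$ we see that $\pi$ fixes $1$ and $m$. If $\pi$ fixes $j\leq t$, then
$u_j\gamma=u_j$ because $x_3$ is fixed; and then $\pi$ fixes $j+1$ because
$x_4$ is fixed. By induction $\gamma$ is trivial modulo $3$, so $\gamma=1$.
Hence $\Gamma_x$ faithfully permutes the independent vectors
$(e_j-e_m)\otimes u_1$, $1\leq j<m$, which we place in the first summand
of $M$.
\end{proof}

\subsection{Arbitrary groups}\label{General}

We have proved Theorem~\ref{Structure} for irreducible primitive groups
of all degrees, with some constant $b_0$. Put $b=b_0+1$.

Given $G$, choose a decomposition $\Q^r=\bigoplus U_i$ into as many
non-zero subspaces as possible, subject to $G$ permuting them. The
stabilizer of $U_i$ induces an irreducible primitive group on $U_i$,
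since otherwise we could refine the decomposition. For one $U_i$ in
each orbit, let $L_i$, $x_i$, $\Delta_i$ be given by the primitive case,
and choose $0\neq y_i\in L_i/3L_i$. In $(L_i/3L_i)^b$, put
\[
x_i'=(x_i,y_i),\qquad
\Delta_i'=\{(\delta,0)\mid\delta\in\Delta_i\}\cup\{(0,y_i)\}.
\]
Transport $L_i$, $x_i'$, $\Delta_i'$ to each other member of the orbit by
one element of $G$. Let $L=\bigoplus L_i$, $x=\sum x_i'$, and
$\Delta=\bigcup\Delta_i'$. The lattice $L$ is $G$-invariant, and $\Delta$ is
linearly independent.

If $g\in G_x$ maps $U_i$ to $U_j$, then it maps $x_i'$ to $x_j'$, and hence
$\Delta_i'$ to $\Delta_j'$. If $g$ also fixes $\Delta$ pointwise, then it
preserves each $U_i$, as $\Delta_i'$ is non-empty. It then acts trivially
on $U_i$ by the choice of $x_i$ and $\Delta_i$. This completes the proof
of Theorem~\ref{Structure}.

\subsection{Fixed vectors and diameters}

We record the two consequences that are needed for monoids.

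\begin{corollary}\label{Determine}
In Theorem~\ref{Structure}, the module $\F_3[M^{67}]\otimes\Lambda(M)$
determines $G$. Here $\F_3[M^{67}]$ is the permutation module on the set
$M^{67}$, and $\Lambda(M)$ is the exterior algebra.
\end{corollary}
\begin{proof}
Let $T_3$ be the reduction modulo $3$ of $T(\Delta)$ with respect to the
basis $\{e_\chi\}$. If $H$ is a proper subgroup of $G_x$, then
$T(\Delta)^H$ is spanned by signed orbit sums, which have coordinates
$0,\pm1$. By Theorem~\ref{PermTheorem}, some element of $G_x$ moves one of
these to a different vector, again with coordinates $0,\pm1$. The two
remain different modulo $3$. A constant even colouring is fixed. So
$T_3$ determines $G_x$.

For a colouring $\chi$, let $\sigma(\chi)\in M^{66}$ list the sums of the
$66$ colour classes. Let $\omega(\chi)$ be the exterior product, in
order, of the elements of $\Delta$ with odd colours. Since $\Delta$ is
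independent, $\sigma$ is injective and $\omega(\chi)\neq0$. Thus
$e_\chi\mapsto(x,\sigma(\chi))\otimes\omega(\chi)$ embeds $T_3$ as a
$G_x$-module. Its translates by distinct cosets of $G_x$ have distinct
first coordinates, and so span $\Ind_{G_x}^GT_3$. Now apply
Lemma~\ref{Induce}.
\end{proof}

\begin{corollary}\label{GroupDiameter}
If $X$ generates a finite group $G\leq\GL(r,\Q)$, then
$\diam(G,X)\leq2^{O(r)}$.
\end{corollary}
\begin{proof}
We may allow inverses of generators, at the cost of a factor $3^r$. The
index of $G_x$ is at most $3^{br}$, so its coset representatives and
Schreier generators may be chosen of length $2^{O(r)}$. Also $G_x$ is a
permutation group of degree at most $br$. By Babai and Seress
\cite{BabaiSeress}, every connected undirected Cayley graph of a
permutation group of degree $k$ has diameter at most
$\exp((1+o(1))\sqrt{k\log k})$.
\end{proof}

For diameter bounds valid in arbitrary finite groups, see \cite{EMST}.

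\section{Diameter bounds for matrix monoids}\label{MonoidSection}

\subsection{Preliminaries: coefficients}

Let $S\subseteq\Mat(n,\Q)$ be a finite monoid generated by $X$, and put
$V=\Q^n$. A \emph{coefficient} of a rational $S$-module $R$ is a function
$s\mapsto\lambda(vs)$, where $v\in R$ and $\lambda\in R^*$. Sums and
products of coefficients are coefficients of direct sums and tensor
products. Part (i) below is classical in the theory of weighted
automata (see \cite{BerstelReutenauer}).

\begin{lemma}\label{Witness}
Let $\phi$ be a coefficient of a module of dimension at most $N$.
\begin{itemize}
\item[{\rm (i)}] If $\phi\neq0$, then $\phi(s)\neq0$ for some $s$ with
$\ell(s)<N$.
\item[{\rm (ii)}] If $\phi(S)\subseteq\Z$ and $\phi(S)\not\subseteq3\Z$,
then $\phi(s)\notin3\Z$ for some $s$ with $\ell(s)<N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x_1\cdots x_k$ be a shortest product of generators at which $\phi$ is
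non-zero, respectively non-zero modulo $3$. The matrix with entries
$\phi(x_1\cdots x_i\,x_{j+1}\cdots x_k)$, $0\leq i,j\leq k$, has rank at
most $N$. It is triangular with non-zero diagonal over $\Q$,
respectively modulo $3$. In both cases it is non-singular, so
$k+1\leq N$.
\end{proof}

The determinant of $s\in S$ on an $s$-invariant subspace of $V$ is $0$ or
$\pm1$, because $s$ has finitely many powers. (On the zero subspace it is
$1$.) For an idempotent $e\in S$ of rank $r$, let $G_e$ be the group of
units of $eSe$. It consists of the elements of $eSe$ of rank $r$, and is
faithful on $Ve$. Let $\delta_e(s)$ be the determinant of $se$ on $Ve$.
Then $\delta_e$ is a coefficient of $\Lambda^rV$, and $\delta_e(s)^2$ is $1$
if $ese\in G_e$ and $0$ otherwise.

\subsection{Maximal subgroups}

\begin{proposition}\label{Subgroups}
If $e\in S$ is an idempotent and $g\in G_e$, then
$\ell(g)\leq2^{O(n)}(\ell(e)+1)$.
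\end{proposition}
\begin{proof}
We may assume that $r=\rk e>0$. Let $L\subseteq Ve$ and $M$ be as in
Theorem~\ref{Structure} for $G=G_e$. Put $c=67b$ and
$N=4^n(8^{cn}2^{bn}+1)$. Let $H$ be generated by the elements $ese\in G$
with $\ell(s)<N$. By Corollary~\ref{GroupDiameter}, it suffices to prove
that $H=G$.

Suppose not. By Corollary~\ref{Determine}, some vector
$\tau=\sum_yy\otimes\omega_y$, where $y\in M^{67}=(L/3L)^c$ and
$\omega_y\in\Lambda(M)$, is fixed by $H$ but not by $G$. So there are
$z\in M^{67}$ and a linear form $\kappa$ on $\Lambda(M)$ such that the
coordinate
\[
\theta(g)=\sum_{y\,:\,yg=z}\kappa(\omega_yg)
\]
of $\tau g$ is constant on $H$ but not on $G$.

The indicator function of $z$ on $(L/3L)^c$ is a polynomial of degree
$2cr$ over $\F_3$. Lift it to a polynomial $\psi$ of the same degree with
integer coefficients in a basis of $L^c$. Also lift $y$ to
$\tilde y\in L^c$, lift $\omega_y$ to $\tilde\omega_y\in\Lambda(L^b)$, and
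lift $\kappa$ to an integral linear form $\tilde\kappa$. After extending
scalars to $\Q$, we may define
\[
\Theta(s)=\sum_y\psi(\tilde yse)\,\tilde\kappa(\tilde\omega_yse)
\qquad(s\in S).
\]
Let $\mathcal P$ be the space of polynomial functions of degree at most
$2cn$ on $V^c$. Its dimension is $\binom{3cn}{cn}\leq8^{cn}$. The dual
$\mathcal P^*$ is an $S$-module, in which $s$ takes evaluation at $u$ to
evaluation at $us$. Thus $\Theta$ is a single coefficient of
$\mathcal P^*\otimes\Lambda(V^b)$. Consequently
\[
\phi(s)=\delta_e(s)^2\bigl(\Theta(s)-\Theta(1)\bigr)
\]
is a coefficient of a module of dimension at most $N$.

If $ese\notin G$ then $\phi(s)=0$. If $ese\in G$, then $ese$ preserves $L$,
so $\phi(s)$ is an integer that reduces to $\theta(ese)-\theta(e)$ modulo
$3$. Hence $\phi$ is integer-valued, and is divisible by $3$ whenever
$\ell(s)<N$, but not at every element of $G$. This contradicts
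Lemma~\ref{Witness}~(ii).
\end{proof}

\subsection{Regular elements}

\begin{lemma}\label{Idempotent}
If $s\in S$ is regular of rank $r$, then $s\in SeS$ for an idempotent
$e\in S$ of rank $r$ with $\ell(e)\leq2^{O(n)}$.
\end{lemma}
\begin{proof}
Let $s=sts$. Then $f=st$ is an idempotent of rank $r$, and $s=fs$.

Suppose that $f=\alpha u\beta$ in $S$, where $k=\rk u>r$. Let $\delta(m)$ be
the determinant of $mu$ on $Vu$, and put
\[
\phi(m)=\delta_f(\alpha umu\beta)\bigl(1-\delta(m)^2\bigr).
\]
This is a coefficient of
$\Lambda^rV\otimes(\Q\oplus(\Lambda^kV)^{\otimes2})$, which has dimension at
most $2\cdot8^n$. Since $\beta f\alpha$ has rank less than $k$, we have
$\phi(\beta f\alpha)=1$. By Lemma~\ref{Witness}~(i), $\phi(m)\neq0$ for some
$m$ with $\ell(m)<2\cdot8^n$. For this $m$, the element $u'=umu$ satisfies
$f\in Su'S$ and $\rk u'<k$.

Start with $u=1$ and repeat this step at most $n$ times. We reach an
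element $u$ of rank $r$, with $\ell(u)\leq2\cdot16^n$ and $f=\alpha u\beta$
for some $\alpha,\beta\in S$. As above, $\delta_f(\alpha umu\beta)\neq0$ for
some $m$ with $\ell(m)<2^n$. Then $mu$ is invertible on $Vu$, of order
$j\leq3^r$. So $e=(mu)^j$ is an idempotent with image $Vu$. As $u=ue$, it
has the required properties.
\end{proof}

\begin{proposition}\label{Middle}
There is an integer $N_0=2^{O(n)}$ with the following property. If
$p,m,q\in S$, the product $pmq$ is regular, and $\rk p=\rk q=\rk pmq$, then
$pmq=pm'q$ for some $m'\in S$ with $\ell(m')\leq N_0$.
\end{proposition}
\begin{proof}
Put $s=pmq$ and $r=\rk s$. Let $s=sts$ and $s=\alpha e\beta$, where $e$ is
given by Lemma~\ref{Idempotent}. Put $z=e\beta t$ and $z'=t\alpha e$. Since
$\alpha zsz'\beta=s$, the elements $zsz'$, $zs$, and $sz'$ have rank $r$.

Now $sz'\in pSe$ and $zs\in eSq$. Minors of size $r$ are coefficients of
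$\Lambda^rV$. So Lemma~\ref{Witness}~(i) gives $a,a'\in S$ of length less
than $2^n$ such that $P=pae$ and $Q=ea'q$ have rank $r$. Comparing ranks,
\[
\ker P=\ker s,\qquad\im P=Ve,\qquad\ker Q=\ker e,\qquad\im Q=\im s.
\]
Hence $s=PgQ$ for some rational matrix $g=ege$. In the equation
$zsz'=(zP)g(Qz')$, the three elements $zsz'$, $zP$, and $Qz'$ lie in $eSe$
and have rank $r$. They therefore lie in $G_e$, and so does $g$. Take
$m'=aga'$ and apply Proposition~\ref{Subgroups}.
\end{proof}

The next proof uses induction on the rank as in \cite{BHKST}. At
non-regular ranks it uses the exterior algebra argument of \cite{HOPW}
and \cite{BHKST}.

\begin{proposition}\label{Ranks}
Let $\mathcal N(S)$ be the set of ranks of the non-regular elements of
$S$. Then
\[
\diam(S,X)\leq2^{O(n)}\prod_{r\in\mathcal N(S)}\binom nr.
\]
\end{proposition}
\begin{proof}
Let $\ell_r$ be the largest length of an element of rank at least $r$. By
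Proposition~\ref{Middle} with $p=q=1$, we have $\ell_n\leq N_0$. Let $w$ be
a shortest word for an element of rank $r<n$. Every factor of $w$ is
again a shortest word, and has rank at least $r$.

Suppose that a factor $v$ of $w$ is regular of rank $r$. Its shortest
prefix $p$ of rank $r$ has length at most $\ell_{r+1}+1$, and so does its
shortest suffix $q$ of rank $r$. Either these overlap, or $v=pmq$ and $m$
has length at most $N_0$, by Proposition~\ref{Middle}. So $v$ has length
less than
\[
h=2\ell_{r+1}+N_0+3.
\]
If $r\notin\mathcal N(S)$, this applies to $w$ itself.

Otherwise write $w=v_1\cdots v_kw'$, where each $v_i$ has length $h$ and $w'$
is shorter. Each $v_i$ has rank $r$. For $i\leq j$ the factor
$v_i\cdots v_j$ is not regular, so lies in no subgroup of $S$. Thus its
image meets its kernel; that is, $\im v_j\cap\ker v_i\neq0$. On the other
hand $\im v_j\cap\ker v_{j+1}=0$. Let $\xi_j\in\Lambda^rV$ and
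$\eta_i\in\Lambda^{n-r}V$ be exterior products of bases of $\im v_j$ and
$\ker v_i$. Then $\xi_j\wedge\eta_i=0$ for $i\leq j$, and
$\xi_j\wedge\eta_{j+1}\neq0$. So $\xi_1,\ldots,\xi_{k-1}$ are linearly
independent, and $w$ has length less than $(\binom nr+2)h$.

Put $a_r=\ell_r+N_0+3$. We have shown that $a_r\leq2a_{r+1}$ if
$r\notin\mathcal N(S)$, and $a_r\leq6\binom nr a_{r+1}$ otherwise. The result
follows.
\end{proof}

\subsection{Passing to the semisimplification}

Our first lemma is a form of Minkowski's argument on shortest lattice
vectors. Compare the bound $3^{d^2}$ on the order of a finite irreducible
semigroup in \cite{KR,Steinberg}.

\begin{lemma}\label{SmallOrbit}
An irreducible rational module $U$ of dimension $d$ for a finite monoid
$S$ has a basis of vectors $u$ with $|uS|\leq3^d$.
\end{lemma}
\begin{proof}
Since $S$ is finite, there is a lattice $L$ in $U$ with $LS\subseteq L$.
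Given any norm $|\cdot|$, put $\|u\|=\max_{s\in S}|us|$. This is a norm, and
$\|us\|\leq\|u\|$. Let $u\in L$ be non-zero of least norm. Two elements of
$uS$ differ by a vector of norm at most $2\|u\|$, so they are equal if
they are congruent modulo $3L$. Thus $|uS|\leq3^d$. The set $uS$ spans $U$,
and contains the orbit of each of its members.
\end{proof}

Given a rational $S$-module, write $s\sim s'$ if $s$ and $s'$ act in the
same way on each of its composition factors. By the Jordan--H\"older
theorem, this relation persists on passing to a submonoid containing
$s$ and $s'$, and to any subquotient module for that submonoid.

\begin{proposition}\label{Sensitive}
Let $S$ be any finite monoid, and let $\phi$ be a coefficient of a
rational $S$-module $R$ of dimension $n$. Suppose that $s_i\sim s_i'$ for
$1\leq i\leq k$. Call $i$ \emph{sensitive} if
\[
\phi(s_1\cdots s_{i-1}s_i's_{i+1}\cdots s_k)\neq\phi(s_1\cdots s_k).
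\]
Then at most $27^n$ indices are sensitive.
\end{proposition}
\begin{proof}
We use induction on $n$. If $R$ is zero or irreducible then no index is
sensitive. Otherwise choose submodules $R_1\leq R_2$ such that $R_1$ and
$R/R_2$ are irreducible, of dimensions $d_1$ and $d_2$. Put
$d=d_1+d_2\geq2$.

Let $\phi(s)=\lambda(vs)$. The dual $R^*$ is a left module, with
$(s\lambda)(u)=\lambda(us)$. Suppose for now that the orbit of $v+R_2$ has
at most $3^{d_2}$ elements, and that of $\lambda|_{R_1}$ has at most
$3^{d_1}$. Put $v_i=vs_1\cdots s_i$ and $\lambda_i=s_{i+1}\cdots s_k\lambda$.
The pair $(v_i+R_2,\lambda_i|_{R_1})$ takes at most $3^d$ values. Let
$i_0<\cdots<i_h$ be sensitive indices at which it takes the same value.
We bound $h$.

Put $u=v_{i_0}$ and $\mu=\lambda_{i_h}$. Let $S_0$ be the submonoid fixing
both $u+R_2$ and $\mu|_{R_1}$. For $1\leq j\leq h$, let
$t_j=s_{i_{j-1}+1}\cdots s_{i_j}$, and obtain $t_j'$ by replacing the last
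factor $s_{i_j}$ with $s_{i_j}'$. Then $t_j\sim t_j'$, and both lie in $S_0$.
For these sequences, all $h$ indices are sensitive for
$t\mapsto\mu(ut)$.

Let $f$ be an idempotent in the minimal ideal of $S_0$, so that $fS_0f$ is
a group. Let $\pi$ be the average of the operators on $R$ given by its
elements. Then $\pi t\pi=\pi$ for all $t\in S_0$, and hence
\[
\mu(ut)=\mu(u\pi)+\mu\bigl((u-u\pi)t\bigr)+\mu\bigl(u\pi t(1-\pi)\bigr).
\]
The first term is constant. Since $u-u\pi\in R_2$, the second is a
coefficient of the $S_0$-module $R_2/(R_1\cap\ker\mu)$. Since $(1-\pi)\mu$
vanishes on $R_1$, the third is a coefficient of the $S_0$-module
$(R_2+\Q u)/R_1$. Both modules have dimension at most $n-d+1<n$. Each of
the $h$ indices is sensitive for one of these two terms, so
$h\leq2\cdot27^{n-d+1}$. Thus $\phi$ has at most $3^{d+1}27^{n-d+1}$
sensitive indices.

In general, Lemma~\ref{SmallOrbit} and its version for left modules
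express $\phi$ as a sum of at most $d_1d_2\leq2^{d-2}$ coefficients of the
kind just treated. Since $2^{d-2}3^{d+1}\leq27^{d-1}$, the induction is
complete.
\end{proof}

We return to $S\subseteq\Mat(n,\Q)$. Let $\bar S\subseteq\Mat(n,\Q)$ be its
semisimplification, and let $\bar X$ be the image of $X$ in $\bar S$.

\begin{theorem}\label{Reduction}
$\diam(S,X)<(27^n+1)(\diam(\bar S,\bar X)+1)$.
\end{theorem}
\begin{proof}
Since $S$ is finite and $\Q$ is infinite, some coefficient $\phi$ of $V$ is
injective on $S$. If the inequality fails, then some shortest word splits
into $27^n+1$ factors $s_i$, each of length greater than
$\diam(\bar S,\bar X)$. For each $i$ there is a shorter word $s_i'\sim s_i$.
Substituting $s_i'$ for $s_i$ shortens the whole word, so must change its
value in $S$. Hence every index is sensitive for $\phi$, contrary to
Proposition~\ref{Sensitive}.
\end{proof}

Applying Proposition~\ref{Ranks} to $\bar S$ now gives our main bound.

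\begin{theorem}\label{Main}
There is an absolute constant $C$ such that, for every finite monoid
$S\subseteq\Mat(n,\Q)$ and every generating set $X$,
\[
\diam(S,X)\leq C^n\prod_{r\in\mathcal N(\bar S)}\binom nr.
\]
\end{theorem}

\begin{corollary}\label{MainCorollary}
If $\bar S$ is regular then $\diam(S,X)\leq C^n$. This is so if $S$ is
regular, or if $S$ is triangularizable over $\C$.
\end{corollary}
\begin{proof}
A homomorphic image of a regular monoid is regular. If $S$ is
triangularizable then $\bar S$ is diagonalizable over $\C$. Each element
$s$ of the finite monoid $\bar S$ then satisfies $s^j=s$ for some $j\geq2$,
and so is regular.
\end{proof}

\section{Examples and scope}

The following examples show that the exponential factors cannot be
removed, and indicate the reach of the results.

\begin{enumerate}
\item Let $n\geq2$, and list the subsets of $\{1,\ldots,n\}$ of size
$\lfloor n/2\rfloor$ as $A_1,\ldots,A_k$. Let $x_i$ be the partial
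permutation matrix of a bijection $A_i\to A_{i+1}$, and let $X$ consist of
the $x_i$ and their transposes. The monoid generated by $X$ is finite.
It is regular, because $ss^{\top}s=s$ for each of its elements $s$. A
non-empty product of generators has rank $\lfloor n/2\rfloor$ only if the
range of each factor is the domain of the next. So $x_1\cdots x_{k-1}$ has
length $k-1=\binom n{\lfloor n/2\rfloor}-1$. With
Corollary~\ref{MainCorollary}, this familiar construction shows that the
largest diameter of a finite regular monoid in $\Mat(n,\Q)$ is
$2^{\Theta(n)}$.

\item Kiselman's monoid on $n$ generators is finite and
$\mathcal J$-trivial, has a faithful integral representation of degree
$n$, and has elements of length at least $2^{\lfloor n/2\rfloor}$
\cite{KM}. Its semisimplification consists of diagonal matrices with
entries $0$ and $1$, so has diameter at most $n$. Thus an exponential
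factor is necessary in Theorem~\ref{Reduction}, and the largest diameter
of a finite triangularizable monoid is also $2^{\Theta(n)}$.

\item Suppose that the composition factors of $V$ have dimension at most
$d$. Then $|\bar S|\leq3^{dn}$ by Lemma~\ref{SmallOrbit}, and
Theorem~\ref{Reduction} gives $\diam(S,X)\leq2^{O(dn)}$. So the singly
exponential bound holds for bounded $d$, whether or not $\bar S$ is
regular.
\end{enumerate}

We do not know whether every finite monoid in $\Mat(n,\Q)$ has diameter
$2^{O(n)}$. By Theorem~\ref{Reduction} and Corollary~\ref{MainCorollary},
it remains to decide this for completely reducible monoids that are not
regular.

\begin{thebibliography}{99}

\bibitem{AGLSW} R.~Ait El Manssour, R.~Guttenberg, N.~Lhote,
M.~Shirmohammadi, and J.~Worrell, \emph{Revisiting finiteness of matrix
monoids}, ICALP 2026; arXiv:2611.26143.

\bibitem{BabaiSeress} L.~Babai and \'A.~Seress, \emph{On the diameter of
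permutation groups}, European J. Combin. \textbf{13} (1992), 231--243.

\bibitem{BerstelReutenauer} J.~Berstel and C.~Reutenauer,
\emph{Noncommutative rational series with applications}, Cambridge
University Press, 2011.

\bibitem{BHKST} G.~Bumpus, C.~Haase, S.~Kiefer, P.-I.~Stoienescu, and
J.~Tanner, \emph{On the size of finite rational matrix semigroups}, ICALP
2020; arXiv:1909.04756.

\bibitem{Cameron} P.~J.~Cameron, \emph{Permutation groups}, Cambridge
University Press, 1999.

\bibitem{EMST} S.~Eberhard, E.~Maini, L.~Sabatini, and G.~Tracey,
\emph{Diameter bounds for arbitrary finite groups and applications},
arXiv:2604.15303.

\bibitem{Gorenstein} D.~Gorenstein, \emph{Finite groups}, second ed.,
Chelsea, New York, 1980.

\bibitem{HMPW} E.~K.~Horv\'ath, G.~Makay, R.~P\"oschel, and
T.~Waldhauser, \emph{Invariance groups of finite functions and orbit
equivalence of permutation groups}, arXiv:1210.1015.

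\bibitem{HOPW} E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell,
\emph{Polynomial invariants for affine programs}, LICS 2018, 530--539.

\bibitem{Jacob} G.~Jacob, \emph{Un algorithme calculant le cardinal, fini
ou infini, des demi-groupes de matrices}, Theoret. Comput. Sci.
\textbf{5} (1977), 183--204.

\bibitem{KR} S.~Kiefer and A.~Ryzhikov, \emph{The asymptotic size of
finite irreducible semigroups of rational matrices}, arXiv:2601.01236.

\bibitem{KM} G.~Kudryavtseva and V.~Mazorchuk, \emph{On Kiselman's
semigroup}, Yokohama Math. J. \textbf{55} (2009), 21--46.

\bibitem{LandazuriSeitz} V.~Landazuri and G.~M.~Seitz, \emph{On the
minimal degrees of projective representations of the finite Chevalley
groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LiebeckShalev} M.~W.~Liebeck and A.~Shalev, \emph{Diameters of
finite simple groups: sharp bounds and applications}, Ann. of Math. (2)
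\textbf{154} (2001), 383--406.

\bibitem{MS} A.~Mandel and I.~Simon, \emph{On finite semigroups of
matrices}, Theoret. Comput. Sci. \textbf{5} (1977), 101--111.

\bibitem{Pan} P.~Panteleev, \emph{Preset distinguishing sequences and
diameter of transformation semigroups}, LATA 2015, 353--364.

\bibitem{Rasala} R.~Rasala, \emph{On the minimal degrees of characters of
$S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem{Schur} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen
und der alternierenden Gruppe durch gebrochene lineare Substitutionen},
J. Reine Angew. Math. \textbf{139} (1911), 155--250.

\bibitem{Scott} L.~L.~Scott, \emph{Representations in characteristic $p$},
Proc. Sympos. Pure Math. \textbf{37} (1980), 319--331.

\bibitem{Seress} \'A.~Seress, \emph{Primitive groups with no regular
orbits on the set of subsets}, Bull. London Math. Soc. \textbf{29}
(1997), 697--704.

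\bibitem{Steinberg} B.~Steinberg, \emph{A short proof of a bound on the
size of finite irreducible semigroups of rational matrices},
arXiv:2601.03206.

\bibitem{WS} A.~Weber and H.~Seidl, \emph{On finitely generated monoids
of matrices with entries in $\mathbb N$}, RAIRO Inform. Th\'eor. Appl.
\textbf{25} (1991), 19--38.

\end{thebibliography}

\end{document}
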